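\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\sched}{\mathsf{sched}}
\newcommand{\cnt}{\mathsf{count}}
\newcommand{\done}{\mathsf{done}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{frontmatter}

\title{On Probabilistic Pomset Automata:\\ Scheduling, Synchronisation and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pomset automata model recursive programs whose threads fork and join, but never communicate.
Their language equivalence is undecidable.
For several other models, including multitape automata and basic parallel processes, decidability returns when one compares \emph{how often} each word is produced.

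We show that this fails for pomset automata once their threads are interleaved.
Under the uniformly random scheduler, it is undecidable whether a probabilistic pomset automaton has the same output distribution as one fixed finite Markov chain, even with two letters and at most four concurrent events.
For finite-state automata with logarithmically nested forks, equivalence is PSPACE-complete.
Multiplicity equivalence is undecidable in the presence of one silent letter.
The reason is that signed combinations of independent threads can synchronise exactly: all interleavings that violate a chosen protocol cancel.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Concurrent Kleene Algebra~\cite{hmsw} builds programs by sequential and parallel composition, and has an \emph{exchange law} that allows parallel threads to be interleaved.
Kapp\'e, Brunet, Luttik, Silva and Zanasi~\cite{kblsz} gave an operational model for the fragment without this law, called \emph{pomset automata}.
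They proved that finite pomset automata accept exactly the context-free pomset languages, and deduced that equivalence and rationality are undecidable.
Interleaving was left for later work.

That undecidability is inherited from context-free grammars, and does not involve concurrency.
It also relies on a semantics that ignores how many executions produce a behaviour.
Retaining this information often helps.
Equivalence of weighted and probabilistic finite automata is decidable in polynomial time~\cite{schutzenberger,tzeng92}.
Multiplicity equivalence is decidable for multitape automata~\cite{hk} and for basic parallel processes~\cite{clemente}, although language equivalence is undecidable for both.
For sequential recursive programs, the corresponding question is a long-standing problem~\cite{fjkw,bcnsw}.
One may therefore hope to decide quantitative equivalence of programs that combine recursion with parallelism, provided that their threads do not communicate.

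We prove that this is impossible.
Let a pomset automaton choose its transitions at random, and execute the resulting pomset by repeatedly picking an enabled event uniformly at random.
Our main result (Theorem~\ref{thm:main}) is that one cannot decide whether the distribution of the output equals that of a fixed finite Markov chain.
Nor can one decide whether it is a rational series.
The automata in the proof terminate almost surely, have no silent events, and never have more than four enabled events.

Two recursive threads are well known to be Turing-powerful if they can synchronise~\cite{ramalingam}.
The difficulty is that ours cannot.
They may drift arbitrarily far apart, and equivalence requires that every output of such an execution has \emph{exactly} the same probability on both sides.
We overcome this with a rendezvous theorem (Theorem~\ref{thm:rendezvous}).
It encodes words as signed combinations of threads, so that the output of a parallel composition cancels completely unless all threads encode the same word.
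The encoded words differ only in where a thread runs $b\parallel b$ and where it runs $b\cdot b$.

The same theorem shows that equivalence is PSPACE-complete for finite-state automata with logarithmically nested forks (Theorem~\ref{thm:pspace}).
A simpler variant shows that comparing numbers of executions is undecidable if one letter is silent (Theorem~\ref{thm:count}).
We do not settle the sequential problem, nor the case of expressions with the parallel star.

\medskip
Sections~\ref{sec:prelim} and~\ref{sec:automata} fix notation and define the model.
Section~\ref{sec:count} treats counting, where the idea is easiest to see.
Section~\ref{sec:sched} proves the rendezvous theorem, which is applied in Section~\ref{sec:equiv}.
Related work and open questions follow in Sections~\ref{sec:related} and~\ref{sec:further}.
Two standard automata constructions are carried out in the appendix.

\section{Preliminaries}\label{sec:prelim}

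We write $[\Phi]$ for $1$ if $\Phi$ holds and for $0$ otherwise.
The letters $\sigma,\rho,\rho'$ range over the signs $\{+1,-1\}$.

\subsection{Pomsets}

A \emph{pomset} over a finite alphabet $\Sigma$ is an isomorphism class of finite posets whose elements, called \emph{events}, are labelled in $\Sigma$~\cite{gischer}.
The parallel composition $U\parallel V$ is the disjoint union.
The sequential composition $U\cdot V$, or $UV$, additionally puts all of $U$ before all of $V$; it binds more tightly than $\parallel$.
All pomsets below are \emph{series-parallel}, that is, built by these operations from letters and the empty pomset $1$.
Words are totally ordered pomsets.

The \emph{width} of a pomset is the size of its largest antichain.
A \emph{linear extension} of $U$ is an enumeration $e_1,\dots,e_k$ of the events of a fixed representative of $U$ that respects the order.
Its \emph{output} is the word formed by the labels.

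\subsection{Series}

A \emph{series} is a formal sum of pomsets with real coefficients, and a \emph{polynomial} is a finite such sum.
Both compositions extend bilinearly to series.
The \emph{mass} of a series is the sum of its coefficients, and a \emph{distribution} is a non-negative series of mass $1$.
A \emph{morphism} on $\Gamma^*$ is a map $\chi$ from words to polynomials with $\chi(1)=1$ and $\chi(uv)=\chi(u)\cdot\chi(v)$.

A series $f$ of words is \emph{rational} if $f(x_1\cdots x_k)=\alpha M_{x_1}\cdots M_{x_k}\beta$ for a row vector $\alpha$, square matrices $M_x$ and a column vector $\beta$.
Rational series are closed under differences.
If $f$ is rational, then the infinite matrix $(f(uv))_{u,v}$ has finite rank.

\subsection{Two intersection problems}

Let $I$ be a five-element set disjoint from $\{0,1,\#\}$.
For a homomorphism $g\colon I^*\to\{0,1\}^*$, put
\[
L_g=\{\,i_1\cdots i_k\,\#\,g(i_k)\cdots g(i_1) : k\ge 1,\ i_1,\dots,i_k\in I\,\}.
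\]
As in~\cite{bps}, $L_g$ meets $L_h$ exactly when $(g,h)$ is a solvable instance of Post's correspondence problem.
That problem is undecidable for five pairs of words~\cite{neary}.
Instances in which $g(i)$ and $h(i)$ are both empty for some $i$ are trivially solvable, and we exclude them throughout.

\begin{lemma}\label{lem:hard}
\textup{(i)} Given $g$ and $h$, it is undecidable whether $L_g\cap L_h=\emptyset$~\textup{\cite{bps,neary}}.
\textup{(ii)} Given deterministic finite automata $D_1,\dots,D_n$ over $\{0,1\}$, it is PSPACE-complete whether they accept a common word~\textup{\cite{kozen}}.
\end{lemma}

\section{Weighted pomset automata}\label{sec:automata}

We put weights on the transitions of the automata of~\cite{kblsz}.
A state can stop, emit a letter, or fork two threads and continue when both have stopped.

\begin{definition}
A \emph{weighted pomset automaton} is a tuple $A=\langle Q,\iota,\delta,\gamma\rangle$, where $Q$ is a finite set of states, and $\iota$, $\delta$ and $\gamma$ assign non-negative rational weights to $Q$, $Q\times\Sigma\times Q$ and $Q^4$ respectively.
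The \emph{behaviours} $\sem q$ of its states form the least solution, with coefficients in $[0,\infty]$, of
\[
\sem q=\iota(q)\,1+\sum_{x,q'}\delta(q,x,q')\;x\cdot\sem{q'}
+\sum_{r,s,q'}\gamma(q,r,s,q')\;(\sem r\parallel\sem s)\cdot\sem{q'} .
\]
We call $A$ \emph{probabilistic} if the weights in each of these equations sum to $1$.
\end{definition}

Equivalently, a \emph{run} is a finite tree of transitions, its weight is the product of their weights, and $\sem q(U)$ is the total weight of the runs from $q$ that produce $U$.
In a probabilistic automaton, $\sem q$ has mass at most $1$.
The two threads of a fork make their choices independently.

\subsection{Observations}

An observer of an interleaved execution sees the output of a linear extension.
There are two natural ways to weigh these outputs.

\begin{definition}
Let $U$ be a pomset.
The polynomial $\cnt(U)$ is the sum, over all linear extensions of $U$, of the output with all occurrences of a distinguished \emph{silent} letter $\tau$ erased.

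The distribution $\sched(U)$ is the sum, over all linear extensions $e_1,\dots,e_k$ of $U$, of the output multiplied by $1/(m_1\cdots m_k)$.
Here $m_j$ is the number of minimal elements of $\{e_j,\dots,e_k\}$, and nothing is erased.

Both maps are extended linearly.
States $q$ and $q'$ of probabilistic automata are \emph{equivalent} if $\sched\sem q=\sched\sem{q'}$.
\end{definition}

Thus $\cnt$ counts the executions with a given visible output, while $\sched$ describes the scheduler that picks an enabled event uniformly at random.

\begin{example}\label{ex:C}
Let
\[
C=(b\parallel b)\cdot b\;-\;b\cdot(b\parallel b).
\]
Both terms always output $bbb$, so $\sched(C)=0$.
Now put an event $a$ in parallel.
The outputs $abbb$, $babb$, $bbab$, $bbba$ have probabilities $\frac13,\frac13,\frac16,\frac16$ for the first term, and $\frac12,\frac16,\frac16,\frac16$ for the second.
Hence
\[
\sched(C\parallel a)=\tfrac16(babb-abbb).
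\]
The outputs in which $a$ comes too late cancel.
We will use $C$ to make a thread wait for an $a$.
\end{example}

\subsection{Fork depth}

Finite-state behaviour is obtained by bounding the nesting of forks, as in the fork-acyclic automata of~\cite{kblsz17}.

\begin{definition}
An automaton has \emph{fork depth at most $d$} if there is a map $\rk\colon Q\to\{0,\dots,d\}$ with the following properties.
If $\delta(q,x,q')>0$, then $\rk q'\le\rk q$.
If $\gamma(q,r,s,q')>0$, then $\rk q'\le\rk q$ and $\rk r,\rk s<\rk q$.
\end{definition}

\begin{lemma}\label{lem:finite}
Let $q$ be a state of a probabilistic automaton $A$ of fork depth at most $d$.
Then $\sched\sem q$ is the output series of a finite Markov chain, and is rational.
Equivalence of states of $A$ is decidable in space polynomial in $|A|$ and $2^d$.
\end{lemma}

We shall specify automata by equations.
A \emph{ladder} is a sequential composition of letters and copies of $b\parallel b$.

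\begin{lemma}\label{lem:equations}
Consider a finite system of equations $X=\sum_j c_jt_j$, one for each unknown $X$, where $c_j\in\mathbb Q_{\ge0}$ and $t_j$ is built from unknowns, letters and $1$ using $\cdot$ and $\parallel$.
In polynomial time, one can construct an automaton whose behaviours include the least solution.
It is probabilistic if $\sum_jc_j=1$ in every equation, and has integer weights if the $c_j$ are integers.
If every $t_j$ has the form $U$ or $U\cdot Y$, for a ladder $U$ and an unknown $Y$, then it has fork depth at most $1$.
\end{lemma}

\section{Synchronisation by counting}\label{sec:count}

In this section $\Sigma=\{a,b,\tau\}$.
We run two sequential threads, a \emph{leader} and a \emph{follower}, each of which encodes a binary word.
The follower waits for the leader by means of the commutator $b\tau-\tau b$, which cancels unless an $a$ falls between its two events.
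The leader in turn measures how many events the follower executes between two consecutive $a$'s.

A sequence of $m$ events can be interleaved with $\tau^k$ in $\binom{k+m}{k}$ ways.
For $x\in\{0,1\}$, define $p_x=\sum_kc_{x,k}\tau^k$ by
\[
p_0=4-11\tau+10\tau^2-3\tau^3,\qquad p_1=-1+3\tau-3\tau^2+\tau^3 .
\]
Direct calculation gives
\begin{equation}\label{eq:pascal}
\sum_kc_{x,k}\binom{k+m}{k}=[m=2+x]\qquad\text{for }0\le m\le3 .
\end{equation}
Let $\varphi$ and $\psi$ be the morphisms on $\{0,1\}^*$ given by $\varphi(x)=p_x\,a$ and $\psi(x)=b^x(b\tau-\tau b)$.

\begin{lemma}\label{lem:count}
For all binary words $u=u_1\cdots u_\ell$ and $v=v_1\cdots v_h$,
\[
\cnt\bigl(\varphi(u)\parallel b\,\psi(v)\bigr)=[u=v]\;\,b\,\prod_{s=1}^{\ell}b^{u_s}(ba-ab).
\]
\end{lemma}
\begin{proof}
Put $N_c=\sum_{j\le c}(2+v_j)$.
Every term of $b\,\psi(v)$ has $N_h+1$ events, and the $c$-th commutator occupies positions $N_c$ and $N_c+1$.

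Group the linear extensions by $(m_1,\dots,m_\ell)$, where $m_s$ is the number of follower events before the $s$-th $a$ and after the previous $a$, if any.
The visible output depends only on these numbers and on the term of the follower.
For the leader term $\tau^{k_1}a\cdots\tau^{k_\ell}a$, the group has $\prod_s\binom{k_s+m_s}{k_s}$ members.

Suppose that some $N_c$ is not a partial sum of $(m_1,\dots,m_\ell)$.
Then no $a$ separates the events of the $c$-th commutator.
Its two terms give the same visible output with opposite signs, so the group contributes $0$.

Otherwise, every $m_s$ is at most $3$, because consecutive numbers among $0,N_1,\dots,N_h,N_h+1$ differ by at most $3$.
By~\eqref{eq:pascal}, summing over the leader terms gives the factor $\prod_s[m_s=2+u_s]$.
Assume that this factor is $1$.
Any two of the $m_s$ then sum to at least $4$, so each difference $N_c-N_{c-1}$ consists of a single $m_s$.
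No further $m_s$ fits after $N_h$, where only one event remains.
Hence $u=v$, and the $s$-th $a$ lies inside the $s$-th commutator.
For $u=v$, this one group contributes the stated polynomial.
\end{proof}

To obtain automata from this identity, we separate positive and negative terms.

\begin{theorem}\label{thm:count}
Given states $q$ and $q'$ of an automaton with weights in $\mathbb N$, it is undecidable whether $\cnt\sem q=\cnt\sem{q'}$.
This holds even if all counts are finite, and all pomsets involved are parallel compositions of two words.
\end{theorem}
\begin{proof}
Code the eight letters of $I\cup\{0,1,\#\}$ by three bits each, and apply $\varphi$ and $\psi$ through this code.
Write $\varphi(w)=\varphi^{+}(w)-\varphi^{-}(w)$ for the decomposition into positive and negative parts.
Given $g$, consider the equations
\[
S^\sigma=\sum_{i\in I}\sum_{\rho,\rho'}\varphi^{\rho}(i)\cdot X^{\sigma\rho\rho'}\cdot\varphi^{\rho'}(g(i)),
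\qquad X^\sigma=S^\sigma+\varphi^\sigma(\#).
\]
Unfolding them shows that $S^+-S^-=\sum_{u\in L_g}\varphi(u)$ in the least solution.
From $h$ and $\psi$ we similarly obtain $T^+-T^-=\sum_{v\in L_h}\psi(v)$.
Lemma~\ref{lem:equations} provides states with
\[
\sem q=(S^+\parallel bT^+)+(S^-\parallel bT^-),\qquad
\sem{q'}=(S^+\parallel bT^-)+(S^-\parallel bT^+).
\]
A visible output bounds the lengths of $u$ and $v$, so all counts are finite.
We have $\sem q-\sem{q'}=(S^+-S^-)\parallel b(T^+-T^-)$.
By Lemma~\ref{lem:count}, its image under $\cnt$ is the sum of $b\prod_sb^{u_s}(ba-ab)$ over the codes $u$ of words in $L_g\cap L_h$.
These polynomials are linearly independent, because their lexicographically greatest words $b\prod_sb^{u_s+1}a$ are distinct.
Only finitely many of them have any given number of $a$'s.
So the sum is zero exactly when $L_g\cap L_h=\emptyset$, and Lemma~\ref{lem:hard} applies.
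\end{proof}

\section{Synchronisation by scheduling}\label{sec:sched}

From now on $\Sigma=\{a,b\}$, and every event is visible.
The polynomial $C$ of Example~\ref{ex:C} takes the place of the commutator.
We allow any number $n\ge1$ of followers, which is fixed throughout this section.
Call the number $4n$ \emph{short} and the number $4n+2$ \emph{long}.
A \emph{profile} is a finite, possibly empty, sequence of short and long numbers.

\subsection{Timed executions}

The scheduler has a continuous-time description in which parallel threads are independent.
Give each event of $U$ an independent exponential duration of rate $1$, and start it when all its predecessors have finished.
By memorylessness, the next event to finish is always uniformly distributed among the enabled ones.
So the labels, in order of completion, have distribution $\sched(U)$.

A ladder with $N$ events passes through \emph{phases} $1,\dots,N+1$; it is in phase $k$ when exactly $k-1$ events have finished.
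The times spent in the phases are independent and exponential.
A single letter contributes a phase of rate $1$, and $b\parallel b$ contributes a phase of rate $2$ followed by one of rate $1$.
The last phase is never left, and has rate $0$.

Write $\lambda_k$ for the rate of phase $k$.
For $j\le k$, let $p(j,k;T)$ be the probability that the ladder, started in phase $j$, is in phase $k$ after time $T$.
Taking the convolution of the phases gives, for $x>0$,
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-xT}p(j,k;T)\,dT=\frac{\lambda_j\cdots\lambda_{k-1}}{(x+\lambda_j)\cdots(x+\lambda_k)} .
\end{equation}
The functions $T^me^{-rT}$ are linearly independent.
We call them \emph{monomials}, and call $m$ the \emph{degree}.

\begin{lemma}\label{lem:degree}
Suppose that exactly $\nu_r$ of the phases $j,\dots,k$ have rate $r$.
Then $p(j,k;T)$ is a linear combination of the monomials $T^me^{-rT}$ with $r\in\{0,1,2\}$ and $m<\nu_r$.
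If $\nu_1>0$, then $T^{\nu_1-1}e^{-T}$ has a non-zero coefficient.
\end{lemma}
\begin{proof}
The right-hand side of~\eqref{eq:laplace} has a pole of order exactly $\nu_r$ at $-r$.
Expand it in partial fractions, and note that $m!/(x+r)^{m+1}$ is the transform of $T^me^{-rT}$.
\end{proof}

\subsection{Followers}

\begin{definition}
The \emph{follower} of a profile $\mathbf d=(d_1,\dots,d_h)$ is
\[
W(\mathbf d)=b\,b\;\prod_{c=1}^{h}\bigl(b^{\,d_c-2}\,C\bigr).
\]
\end{definition}

Choosing one term from each copy of $C$ gives a ladder.
We write $\epsilon$ for such a choice, $\sgn\epsilon$ for its sign, and $p_\epsilon$ for the function $p$ of that ladder.
The two terms of $C$ have rates $2,1,1$ and $1,2,1$.
The rates of the follower are therefore
\[
\underbrace{1\cdots1}_{d_1}\ \fbox{$\ast\,\ast$}\ \underbrace{1\cdots1}_{d_2-1}\ \fbox{$\ast\,\ast$}\ \cdots\ \underbrace{1\cdots1}_{d_h-1}\ \fbox{$\ast\,\ast$}\ 1\ 0 ,
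\]
where each box holds $2,1$ or $1,2$ according to $\epsilon$.
For $h=0$ the rates are $1,1,0$.

We call the two phases in the $c$-th box the $c$-th \emph{gate}.
For $1\le c\le h+1$, \emph{segment} $c$ consists of the phases from gate $c-1$ to gate $c$, with both gates included.
Segment $1$ begins at the first phase, and segment $h+1$ ends at the last.
For every $\epsilon$, segment $c\le h$ has exactly $d_c+1$ phases of rate $1$, and segment $h+1$ has two.
Every segment has at most two phases of rate $2$.

\begin{definition}
An \emph{itinerary} is a sequence of phases $1=k_0\le k_1\le\dots\le k_\ell$.
Its $s$-th \emph{leg} is the set of phases $k_{s-1},\dots,k_s$.
The itinerary is \emph{tight} if every gate contains some $k_s$.
\end{definition}

We will take $k_s$ to be the phase of the follower when the leader emits its $s$-th $a$.
The next lemma then says that the follower waits at every gate.

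\begin{lemma}\label{lem:tight}
If an itinerary is not tight, then for all $T_1,\dots,T_\ell$,
\[
\sum_\epsilon\sgn\epsilon\,\prod_{s=1}^\ell p_\epsilon(k_{s-1},k_s;T_s)=0 .
\]
If it is tight, then each of its legs is contained in a segment.
\end{lemma}
\begin{proof}
A gate that contains no $k_s$ lies either after $k_\ell$, or strictly between some $k_{s-1}$ and $k_s$.
By~\eqref{eq:laplace}, exchanging its two rates changes none of the factors.
It does reverse $\sgn\epsilon$, so the terms cancel in pairs.

For the second claim, let gate $c$ be the first gate lying entirely after $k_{s-1}$, with $c=h+1$ if there is none.
Then $k_{s-1}$ belongs to segment $c$.
If $k_s$ did not, then gate $c$ would lie strictly between $k_{s-1}$ and $k_s$, contrary to tightness.
\end{proof}

\subsection{The leader}

Along a tight itinerary, only finitely many monomials can arise.
This allows the leader to select one of them.
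Let $\mathcal E$ be the span of the monomials $T^me^{-rT}$ with $0\le m\le n(4n+2)$ and $r\in\{0,\dots,2n\}$, and put $D=\dim\mathcal E-1$.
For $0\le j\le D$, let $\Theta_j$ be the total duration of the ladder
\[
U_j=(b\parallel b)^j\cdot b^{\,2(D-j)}\cdot a .
\]
Each $U_j$ has the output $b^{2D}a$.

\begin{lemma}\label{lem:filter}
For short or long $d$, one can compute rationals $c_{d,0},\dots,c_{d,D}$ in time polynomial in $n$, such that the functional
\[
\Lambda_d(f)=\sum_jc_{d,j}\,\mathbb E\bigl(f(\Theta_j)\bigr)
\]
maps each $f\in\mathcal E$ to its coefficient of $T^{nd}e^{-nT}$.
Moreover, $\sum_jc_{d,j}=0$.
\end{lemma}
\begin{proof}
The ladder $U_j$ has $j$ phases of rate $2$ and $2D-j+1$ phases of rate $1$.
Hence
\[
H(x):=\Lambda_d(e^{-xT})=\frac{\sum_jc_{d,j}\,2^j(x+1)^j(x+2)^{D-j}}{(x+1)^{2D+1}(x+2)^D}.
\]
The polynomials $(x+1)^j(x+2)^{D-j}$ vanish to distinct orders at $-1$, so the numerator can be any polynomial of degree at most $D$.
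Differentiation gives $\Lambda_d(T^me^{-rT})=(-1)^mH^{(m)}(r)$.
We must therefore prescribe the derivatives of $H$ of orders $0,\dots,n(4n+2)$ at the points $0,\dots,2n$.
The denominator does not vanish there, so this amounts to prescribing the same $D+1$ derivatives of the numerator.
By Hermite interpolation there is a unique solution.
It is found by solving a rational linear system of size polynomial in $n$.
Finally, $\sum_jc_{d,j}=\Lambda_d(1)=0$.
\end{proof}

\begin{definition}
Put $F_d=\sum_jc_{d,j}U_j$.
The \emph{leader} and the \emph{witness} of a profile $\mathbf d=(d_1,\dots,d_\ell)$ are
\[
M(\mathbf d)=F_{d_1}\cdots F_{d_\ell},
\qquad
z(\mathbf d)=\Bigl(\prod_{s=1}^{\ell}b^{\,2D+nd_s}\,a\,b^n\Bigr)b^{2n}.
\]
\end{definition}

\subsection{Rendezvous}

The gates prevent a follower from running ahead of the leader.
The functionals $\Lambda_d$ prevent it from falling behind.

\begin{lemma}\label{lem:profiles}
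Let $\mathbf d=(d_1,\dots,d_\ell)$ and $\mathbf d^1,\dots,\mathbf d^n$ be profiles, and put
\[
Z=\sched\bigl(M(\mathbf d)\parallel W(\mathbf d^1)\parallel\dots\parallel W(\mathbf d^n)\bigr).
\]
\begin{enumerate}
\item[\textup{(i)}] If $Z\ne0$, then every $\mathbf d^i$ has length $\ell$, and is long wherever $\mathbf d$ is long.
\item[\textup{(ii)}] If $\mathbf d^1=\dots=\mathbf d^n=\mathbf d$, then for every profile $\mathbf d'$, the coefficient of $z(\mathbf d')$ in $Z$ is non-zero if and only if $\mathbf d'=\mathbf d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a term of each thread and consider the timed execution.
Let $k^i_s$ be the phase of follower $i$ when the $s$-th $a$ finishes, and let $k^i_0=1$.
These itineraries determine the output.
Indeed, the $s$-th $a$ is immediately preceded by a block of
\begin{equation}\label{eq:block}
2D+\sum_i(k^i_s-k^i_{s-1})
\end{equation}
letters $b$, and the total number of events does not depend on the terms.
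The durations of the leader's $\ell$ factors are independent of each other and of the followers.
By the Markov property and linearity, the coefficient contributed by a tuple of itineraries is the sum, over the choices $\epsilon^1,\dots,\epsilon^n$ of the followers, of
\begin{equation}\label{eq:term}
\Bigl(\prod_{i}\sgn\epsilon^i\Bigr)\;\prod_{s=1}^{\ell}\Lambda_{d_s}\Bigl(\prod_{i}p_{\epsilon^i}(k^i_{s-1},k^i_s;T)\Bigr).
\end{equation}
By Lemma~\ref{lem:tight}, this sum vanishes unless all itineraries are tight, so we discard the other tuples.
Each leg then lies in a segment.
By Lemma~\ref{lem:degree}, each $p_{\epsilon^i}$ in~\eqref{eq:term} involves only monomials of degree at most $4n+2$, and only those with exponential $e^{-T}$ can have degree above $1$.
The argument of $\Lambda_{d_s}$ thus belongs to $\mathcal E$, and $\Lambda_{d_s}$ extracts its coefficient of $T^{nd_s}e^{-nT}$.

\emph{The shape of a non-zero term.}
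Suppose that~\eqref{eq:term} is non-zero.
For each $s$, the $n$ functions $p_{\epsilon^i}(k^i_{s-1},k^i_s;T)$ must contain monomials whose degrees $m^i_s$ sum to $nd_s$.
Consequently
\[
m^i_s\ \ge\ 4n^2-(n-1)(4n+2)\ =\ 2n+2 .
\]
In particular these monomials have exponential $e^{-T}$.
If the $s$-th leg of follower $i$ has $\nu^i_s$ phases of rate $1$, then
\begin{equation}\label{eq:progress}
2n+2\ \le\ m^i_s\ \le\ \nu^i_s-1 .
\end{equation}
Fix $i$, and let $h$ be the length of $\mathbf d^i$.
By~\eqref{eq:progress}, no leg lies in segment $h+1$.
Two different legs share at most one phase, so together they have at least $4n+5$ phases of rate $1$.
A segment has at most $4n+3$, so different legs lie in different segments, and $\ell\le h$.
On the other hand, each of the $h$ disjoint gates contains one of $k^i_1,\dots,k^i_\ell$.
Hence $h=\ell$, and $k^i_s$ lies in gate $s$ for every $s\ge1$.
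The $s$-th leg therefore lies in segment $s$, which gives
\begin{equation}\label{eq:upper}
m^i_s\ \le\ \nu^i_s-1\ \le\ d^i_s .
\end{equation}

\emph{Claim (i).}
If $Z\ne0$, then a non-zero term exists, and we have just seen that all lengths agree.
If $d_s$ is long, then $\sum_im^i_s=n(4n+2)$, and~\eqref{eq:upper} forces every $d^i_s$ to be long.

\emph{Claim (ii).}
Now $d^i_s=d_s$, so equality holds throughout~\eqref{eq:upper}.
Thus, in a non-zero term, the $s$-th leg contains all the phases of rate $1$ of segment $s$.

Consider the itineraries in which every $k^i_s$ with $s\ge1$ is the first phase of gate $s$.
They satisfy $k^i_1-k^i_0=d_1$ and $k^i_s-k^i_{s-1}=d_s+1$ for $s>1$, and their output is $z(\mathbf d)$.
Moving any $k^i_s$ to the second phase of its gate puts more letters before the $s$-th $a$.
So no other itineraries contribute to $z(\mathbf d)$.
For these itineraries, a non-zero term requires each gate to begin with its phase of rate $1$.
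This leaves a single choice of $\epsilon^1,\dots,\epsilon^n$.
For that choice, Lemma~\ref{lem:degree} shows that $T^{d_s}e^{-T}$ occurs in each $p_{\epsilon^i}(k^i_{s-1},k^i_s;T)$, and that all other monomials have smaller degree.
Hence~\eqref{eq:term} is non-zero, and so is the coefficient of $z(\mathbf d)$.

Finally, every word occurring in $Z$ has $\ell$ letters $a$.
As each $k^i_s$ lies in gate $s$, the block length~\eqref{eq:block} differs by at most $n$ from its value in $z(\mathbf d)$.
If $\mathbf d'\ne\mathbf d$, then $z(\mathbf d')$ either has a different number of $a$'s, or has a block whose length differs by $2n$.
So it does not occur in $Z$.
\end{proof}

Call a morphism $\chi$ \emph{balanced} if, for each letter $x$, the polynomial $\chi(x)$ is a rational combination of non-empty ladders, whose coefficients sum to $0$ and have absolute values summing to $1$.
Encoding words by profiles gives the rendezvous theorem.

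\begin{theorem}\label{thm:rendezvous}
Fix a finite alphabet $\Gamma$.
In time polynomial in $n$, one can compute balanced morphisms $\varphi,\psi$ on $\Gamma^*$ and a homomorphism $\zeta\colon\Gamma^*\to\{a,b\}^*$ such that, for all $u,v_1,\dots,v_n\in\Gamma^*$,
\[
\sched\bigl(\varphi(u)\parallel bb\,\psi(v_1)\parallel\dots\parallel bb\,\psi(v_n)\bigr)=[u=v_1=\dots=v_n]\;Z_u .
\]
Here $Z_u$ is a polynomial in which the word $\zeta(u')b^{2n}$ has a non-zero coefficient if and only if $u'=u$.
\end{theorem}
\begin{proof}
Encode the $j$-th letter $x$ of $\Gamma$ by the profile $(d_1,\dots,d_{|\Gamma|})$ that is long at position $j$ only.
Put
\[
\varphi(x)=\prod_sF_{d_s},\qquad \psi(x)=\prod_sb^{\,d_s-2}C,\qquad \zeta(x)=\prod_sb^{\,2D+nd_s}ab^n .
\]
If the profiles of $u$ and $v$ have the same length, and the second is long wherever the first is, then $u=v$.
Both properties therefore follow from Lemma~\ref{lem:profiles}.
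They imply that $\varphi(x)$ and $\psi(x)$ are non-zero.
These polynomials have mass $0$, because $F_d$ and $C$ do.
Rescaling them by positive rationals makes the morphisms balanced, and preserves both properties.
\end{proof}

\section{Equivalence of probabilistic automata}\label{sec:equiv}

It remains to realise signed combinations by probabilities.
Each thread receives a sign when it is forked.
On its own, the sign is a fair coin and has no effect.
The correlation between the signs produces the product to which Theorem~\ref{thm:rendezvous} applies.

\subsection{From signs to probabilities}

\begin{definition}
A \emph{marked grammar} over $\Gamma$ is a grammar with rules of the forms $X\to uYv$ and $X\to w$, where $u,v\in\Gamma^*$ and $w\in\Gamma^+$.
The rules of each non-terminal carry rational probabilities that sum to $1$, and some rules of the second form are \emph{marked}.
We write $G(u)$ for the probability that $G$ derives $u$ from its start symbol.
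We write $G^\bullet(u)$ for the probability that it does so with a marked last rule.
\end{definition}

For a balanced morphism $\chi$, let $\bar\chi$ be the morphism obtained by taking the absolute values of the coefficients of each $\chi(x)$.
Then every $\bar\chi(u)$ is a distribution.

\begin{lemma}\label{lem:signs}
Given a marked grammar $G$ and a balanced morphism $\chi$, one can construct a probabilistic automaton with states $q_{+}$ and $q_{-}$ such that
\[
\sem{q_\sigma}=\sum_uG(u)\,\bar\chi(u)\;+\;\sigma\sum_uG^\bullet(u)\,\chi(u).
\]
If $G$ is right-linear, then the fork depth is at most $1$.
For rules of bounded length, the construction takes polynomial time.
\end{lemma}
\begin{proof}
Put $\chi_\sigma(u)=\bar\chi(u)+\sigma\chi(u)$.
This polynomial is non-negative, and has mass $1$ if $u$ is non-empty.
For every $u$, the average of $\chi_{+}(u)$ and $\chi_{-}(u)$ has mass $1$.

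Take an unknown $X_\sigma$ for each non-terminal $X$ and sign $\sigma$.
A rule of probability $c$ adds the following to the right-hand side of $X_\sigma$:
\begin{align*}
&\tfrac c4\sum_{\rho,\rho'}\chi_\rho(u)\cdot Y_{\sigma\rho\rho'}\cdot\chi_{\rho'}(v)&&\text{for }X\to uYv,\\
&c\,\chi_\sigma(w)&&\text{for marked }X\to w,\\
&c\,\bar\chi(w)&&\text{for unmarked }X\to w.
\end{align*}
After expansion, the coefficients in each equation are non-negative and sum to $1$.
For all series $P$ and $P'$, averaging over the signs gives
\[
\tfrac14\sum_{\rho,\rho'}\chi_\rho(u)\,(P+\sigma\rho\rho'P')\,\chi_{\rho'}(v)
=\bar\chi(u)\,P\,\bar\chi(v)+\sigma\,\chi(u)\,P'\,\chi(v).
\]
By induction, the $k$-th iterate of the system, starting from $0$, has the claimed form at every non-terminal, restricted to derivations with at most $k$ rules.
The least solution is the limit of these iterates.
Now apply Lemma~\ref{lem:equations}.
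\end{proof}

\subsection{Context-free automata}

Let $\Gamma=I\cup\{0,1,\#\}$ and $R=I^+\#\{0,1\}^*$.
For $L\subseteq\Gamma^*$, put $\omega(L)=\sum_{u\in L}10^{-|u|}$.
This number is finite because $|\Gamma|=8$, and it is a computable rational when $L$ is regular.
Let $\mu$ be the distribution on $R$ given by $\mu(u)=10^{-|u|}/\omega(R)$.

The next lemma puts the language $L_g$ entirely into the marks of a grammar.

\begin{lemma}\label{lem:grammar}
Given $g$, one can construct a marked grammar $G$ such that $G(u)=\mu(u)$ and $G^\bullet(u)=[u\in L_g]\,\mu(u)$ for all $u$.
There is also a right-linear grammar without marks that generates $\mu$.
\end{lemma}
\begin{proof}
Take the start symbol $S$ and the rules
\[
S\to i\,X\,g(i)\ \ (i\in I),\qquad S\to N,\qquad X\to S,\qquad X\to N',\qquad X\to\#,
\]
of which only $X\to\#$ is marked.
Add unambiguous right-linear rules by which $N'$ generates $\#\{0,1\}^+$, and $N$ generates the words $iw\#y$ of $R$, with $i\in I$, in which $y$ does not end with $g(i)$.
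Both languages are regular, and neither contains the empty word.
Remove any non-terminals that generate nothing.

By induction on the length of words, $S$ generates $R$ and $X$ generates $I^*\#\{0,1\}^*$, both unambiguously.
The derivations from $S$ that end in the marked rule generate $L_g$.

Every non-terminal $Y$ generates a regular language; write $\omega_Y$ for its value under $\omega$.
Give a rule $Y\to uY'v$ the probability $10^{-|uv|}\omega_{Y'}/\omega_Y$, and a rule $Y\to w$ the probability $10^{-|w|}/\omega_Y$.
These sum to $1$ for each $Y$, by unambiguity.
Along the derivation of $u$ from $S$, their product telescopes to $\mu(u)$.
The same assignment, applied to an unambiguous right-linear grammar for $R$, proves the second claim.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is a probabilistic automaton over $\{a,b\}$ of fork depth at most $2$, with a state $q_0$, for which the following problems are undecidable.
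Given a state $q$ of a probabilistic automaton over $\{a,b\}$:
\begin{enumerate}
\item[\textup{(i)}] Is $q$ equivalent to $q_0$?
\item[\textup{(ii)}] Is $\sched\sem q$ a rational series?
\end{enumerate}
Both remain undecidable if $\sem q$ is a distribution on pomsets of width at most $4$.
\end{theorem}
\begin{proof}
Take $\varphi$, $\psi$ and $\zeta$ from Theorem~\ref{thm:rendezvous} with $n=1$.
Given $g$ and $h$, put
\begin{align*}
\bar\Phi&=\sum_{u\in R}\mu(u)\,\bar\varphi(u),&\Phi&=\sum_{u\in L_g}\mu(u)\,\varphi(u),\\
\bar\Psi&=\sum_{v\in R}\mu(v)\,bb\,\bar\psi(v),&\Psi&=\sum_{v\in L_h}\mu(v)\,bb\,\psi(v).
\end{align*}
By Lemmas~\ref{lem:signs} and~\ref{lem:grammar}, $\bar\Phi$ and $\bar\Psi$ are behaviours of probabilistic automata of fork depth at most $1$.
One more fork gives a state $q_0$ with $\sem{q_0}=\bar\Phi\parallel\bar\Psi$.
It does not depend on $g$ or $h$.

By the same lemmas, $\bar\Phi+\sigma\Phi$ and $\bar\Psi+\sigma\Psi$ are behaviours of probabilistic automata.
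They are distributions on ladders, which have width at most $2$.
Let $q$ choose $\sigma$ by a fair coin and fork into these two behaviours.
Then $\sem q$ is a distribution on pomsets of width at most $4$, and
\[
\sem q=\tfrac12\sum_\sigma(\bar\Phi+\sigma\Phi)\parallel(\bar\Psi+\sigma\Psi)=\sem{q_0}+(\Phi\parallel\Psi).
\]
Theorem~\ref{thm:rendezvous} now gives
\[
Z:=\sched\sem q-\sched\sem{q_0}=\sum_{u\in L_g\cap L_h}\mu(u)^2\,Z_u .
\]
Only finitely many pairs $(u,v)$ affect the coefficient of any given word, so no question of convergence arises.
The coefficient of $\zeta(u)bb$ in $Z$ is non-zero exactly when $u\in L_g\cap L_h$.

If $L_g\cap L_h=\emptyset$, then $q$ is equivalent to $q_0$, and $\sched\sem q$ is rational by Lemma~\ref{lem:finite}.

Otherwise, take $w\#y\in L_g\cap L_h$.
The word $y$ is non-empty, since trivial instances are excluded.
For $j,k\ge1$, the word $w^j\#y^k$ thus belongs to $L_g\cap L_h$ exactly when $j=k$.
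So the matrix $(Z(st))_{s,t}$, restricted to the rows $\zeta(w^j\#)$ and the columns $\zeta(y^k)bb$, is an infinite diagonal matrix with non-zero diagonal entries.
Hence $Z$ is not rational.
It follows that $\sched\sem q$ is not rational, and that $q$ is not equivalent to $q_0$.

Both problems are therefore undecidable by Lemma~\ref{lem:hard}.
\end{proof}

In this construction, each of the two threads of $q$, considered alone, has the same distribution of pomsets as the corresponding finite-state thread of $q_0$.
The undecidable question is whether the interleaving reveals that the two threads started from the same coin.

\subsection{Finite-state automata}

With many followers, the rendezvous theorem matches the upper bound of Lemma~\ref{lem:finite}.

\begin{theorem}\label{thm:pspace}
The following problem is PSPACE-complete.
Given a probabilistic automaton over $\{a,b\}$ of fork depth at most $d$, the number $2^d$ in unary, and two states, decide whether the states are equivalent.
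\end{theorem}
\begin{proof}
Membership is Lemma~\ref{lem:finite}.
For hardness, let $D_1,\dots,D_n$ be as in Lemma~\ref{lem:hard}, with total transition functions, and let $D_0$ accept every word.
Turn each $D_i$ into a right-linear marked grammar over $\Gamma=\{0,1,\#\}$.
A state $X$ has a rule $X\to xY$ for each of its two transitions, and a rule $X\to\#$ that is marked if $X$ is accepting.
All rules have probability $\frac13$.

Take $\varphi$ and $\psi$ from Theorem~\ref{thm:rendezvous} for this $n$.
Apply Lemma~\ref{lem:signs} to $D_0$ with $\varphi$, and to $D_1,\dots,D_n$ with $\psi$, prefixing the latter threads by $bb$.
This gives states of fork depth at most $1$ with behaviours $\bar P_i+\sigma P_i$, where $P_i$ is the sum arising from marked derivations.
Two such pairs of states are combined by one level of forks, using
\[
\tfrac12\sum_\rho(\bar P+\rho P)\parallel(\bar P'+\sigma\rho P')=(\bar P\parallel\bar P')+\sigma\,(P\parallel P').
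\]
Doing so along a balanced binary tree yields states $q_\sigma$ with behaviours
\[
(\bar P_0\parallel\dots\parallel\bar P_n)+\sigma\,(P_0\parallel\dots\parallel P_n).
\]
The construction takes polynomial time, and the fork depth is at most $1+\lceil\log_2(n+1)\rceil$.
By Theorem~\ref{thm:rendezvous},
\[
\sched\sem{q_+}-\sched\sem{q_-}=2\sum_u3^{-(n+1)(|u|+1)}\,Z_{u\#},
\]
where $u$ ranges over the words accepted by every $D_i$.
Each summand contains a word that occurs in no other.
So the two states are equivalent exactly when there is no such $u$.
As PSPACE is closed under complement, hardness follows.
\end{proof}

\section{Related work}\label{sec:related}

Kapp\'e et al.~\cite{kblsz} obtain undecidability of equivalence and rationality for pomset automata from the corresponding results on context-free languages.
Theorem~\ref{thm:main} concerns the same two questions for output distributions, where that route is unavailable.
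Indeed, Forejt, Jan\v{c}ar, Kiefer and Worrell~\cite{fjkw} showed that equivalence of probabilistic pushdown automata is interreducible with multiplicity equivalence of context-free grammars; see~\cite{bcnsw} for decidable cases of that problem.
For unweighted expressions without the parallel star, refinement under the exchange law is EXPSPACE-complete~\cite{bpst}.

The closest positive result is due to Clemente~\cite{clemente}, who decides equivalence of weighted basic parallel processes.
That model has unbounded parallelism, but no joins, silent events or normalisation by a scheduler.
Parallel composition is then the shuffle product, which has no zero divisors over $\mathbb Q$~\cite{radford}.
An identity like that of Lemma~\ref{lem:count} is therefore impossible in that setting.
Our constructions show that such identities do exist once a letter is erased, or once each step is divided by the number of enabled events.

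Kiefer and Wojtczak~\cite{kw} analyse termination and resource use of probabilistic programs with forks and joins.
Bonnet, Kiefer and Lin~\cite{bkl} study randomly scheduled basic parallel processes, and prove that almost-sure reachability of a semilinear set is undecidable.
There, the target set relates the states of different threads.
In Ramalingam's undecidability theorem~\cite{ramalingam}, the threads synchronise explicitly.
Our problem provides neither mechanism.
By the timed reading in Section~\ref{sec:sched}, it is a trace equivalence problem for Markovian processes (compare~\cite{bernardo}) in which all rates are equal and time is not observed.

That a random scheduler can reveal the internal timing of threads is familiar from work on probabilistic noninterference~\cite{vs}.
Lee, Ti\v{n}o and Styles~\cite{lts} study the linear map from distributions on partial orders to distributions on traces, and observe that it is not injective.
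Theorem~\ref{thm:rendezvous} shows that, for the uniform scheduler, the kernel of this map can express equality of arbitrarily long words.
The simulation of signed weights by differences of probabilities is a classical idea, found for finite automata in~\cite{turakainen}.

\section{Further work}\label{sec:further}

Our undecidability proofs use sequential recursion.
They leave open the probabilistic version of the well-nested automata of~\cite{kblsz}, where unbounded behaviour comes from the parallel star.
The obstacle is Lemma~\ref{lem:filter}, which needs a bound on the number of enabled events.

We also do not know whether Theorem~\ref{thm:count} holds without the silent letter.
The absence of zero divisors rules out our method, and a decision procedure would have to cover multiplicity equivalence of context-free grammars.

Finally, for finite fork depth without a logarithmic bound, Lemma~\ref{lem:finite} and Theorem~\ref{thm:pspace} place equivalence between PSPACE and EXPSPACE.
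A matching lower bound by our approach would need a succinct leader for exponentially many followers.

\begin{thebibliography}{99}
\bibitem{hmsw} C.A.R.~Hoare, B.~M\"oller, G.~Struth, I.~Wehrman, Concurrent Kleene algebra, in: Proc.\ CONCUR, 2009.
\bibitem{kblsz} T.~Kapp\'e, P.~Brunet, B.~Luttik, A.~Silva, F.~Zanasi, On series-parallel pomset languages: rationality, context-freeness and automata, J.\ Log.\ Algebr.\ Methods Program.\ 103 (2019).
\bibitem{schutzenberger} M.-P.~Sch\"utzenberger, On the definition of a family of automata, Inf.\ Control 4 (1961).
\bibitem{tzeng92} W.-G.~Tzeng, A polynomial-time algorithm for the equivalence of probabilistic automata, SIAM J.\ Comput.\ 21 (1992).
\bibitem{hk} T.~Harju, J.~Karhum\"aki, The equivalence problem of multitape finite automata, Theor.\ Comput.\ Sci.\ 78 (1991).
\bibitem{clemente} L.~Clemente, Weighted basic parallel processes and combinatorial enumeration, in: Proc.\ CONCUR, 2024. arXiv:2407.03638.
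\bibitem{fjkw} V.~Forejt, P.~Jan\v{c}ar, S.~Kiefer, J.~Worrell, Language equivalence of probabilistic pushdown automata, Inf.\ Comput.\ 237 (2014).
\bibitem{bcnsw} N.~Balaji, L.~Clemente, K.~Nosan, M.~Shirmohammadi, J.~Worrell, Multiplicity problems on algebraic series and context-free grammars, in: Proc.\ LICS, 2023. arXiv:2304.14145.
\bibitem{ramalingam} G.~Ramalingam, Context-sensitive synchronization-sensitive analysis is undecidable, ACM Trans.\ Program.\ Lang.\ Syst.\ 22 (2000).
\bibitem{gischer} J.L.~Gischer, The equational theory of pomsets, Theor.\ Comput.\ Sci.\ 61 (1988).
\bibitem{bps} Y.~Bar-Hillel, M.~Perles, E.~Shamir, On formal properties of simple phrase structure grammars, Z.\ Phonetik Sprachwiss.\ Kommunikationsforsch.\ 14 (1961).
\bibitem{neary} T.~Neary, Undecidability in binary tag systems and the Post correspondence problem for five pairs of words, in: Proc.\ STACS, 2015.
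\bibitem{kozen} D.~Kozen, Lower bounds for natural proof systems, in: Proc.\ FOCS, 1977.
\bibitem{kblsz17} T.~Kapp\'e, P.~Brunet, B.~Luttik, A.~Silva, F.~Zanasi, Brzozowski goes concurrent: a Kleene theorem for pomset languages, in: Proc.\ CONCUR, 2017.
\bibitem{bpst} P.~Brunet, D.~Pous, G.~Struth, On decidability of concurrent Kleene algebra, in: Proc.\ CONCUR, 2017.
\bibitem{radford} D.E.~Radford, A natural ring basis for the shuffle algebra and an application to group schemes, J.\ Algebra 58 (1979).
\bibitem{kw} S.~Kiefer, D.~Wojtczak, On probabilistic parallel programs with process creation and synchronisation, in: Proc.\ TACAS, 2011. arXiv:1012.2998.
\bibitem{bkl} R.~Bonnet, S.~Kiefer, A.W.~Lin, Analysis of probabilistic basic parallel processes, in: Proc.\ FoSSaCS, 2014. arXiv:1401.4130.
\bibitem{bernardo} M.~Bernardo, Non-bisimulation-based Markovian behavioral equivalences, J.\ Log.\ Algebr.\ Program.\ 72 (2007).
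\bibitem{vs} D.~Volpano, G.~Smith, Probabilistic noninterference in a concurrent language, J.\ Comput.\ Secur.\ 7 (1999).
\bibitem{lts} A.R.~Lee, P.~Ti\v{n}o, I.B.~Styles, Resolution limits for process comparison from event data, 2026. arXiv:2609.20489.
\bibitem{turakainen} P.~Turakainen, Generalized automata and stochastic languages, Proc.\ Amer.\ Math.\ Soc.\ 21 (1969).
\bibitem{br} J.~Berstel, C.~Reutenauer, Noncommutative Rational Series with Applications, Cambridge University Press, 2011.
\bibitem{tzeng96} W.-G.~Tzeng, On path equivalence of nondeterministic finite automata, Inf.\ Process.\ Lett.\ 58 (1996).
\bibitem{cook} S.A.~Cook, A taxonomy of problems with fast parallel algorithms, Inf.\ Control 64 (1985).
\end{thebibliography}

\appendix

\section{Proofs about weighted pomset automata}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Define \emph{configurations} by
\[
t::=\done\ \mid\ q\ \mid\ x\cdot q\ \mid\ (t\parallel t)\cdot q\qquad(q\in Q,\ x\in\Sigma).
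\]
The first three forms are the \emph{leaves}.
A leaf $q$ is \emph{undecided}, and a leaf $x\cdot q$ is \emph{ready}.
The configuration $\done$ is terminal.
Any other configuration moves by the first applicable rule below.
\begin{enumerate}
\item Replace the leftmost subterm $(\done\parallel\done)\cdot q$ by $q$.
\item Replace the leftmost undecided leaf $q$ by $\done$, by $x\cdot q'$ or by $(r\parallel s)\cdot q'$, with probability $\iota(q)$, $\delta(q,x,q')$ or $\gamma(q,r,s,q')$ respectively.
\item Choose a ready leaf $x\cdot q$ uniformly at random, output $x$, and replace the leaf by $q$.
\end{enumerate}

A path from $q$ to $\done$ records a run, through its uses of rule~2, and a linear extension of the poset of that run, through its uses of rule~3.
Conversely, a run and a linear extension determine a unique such path.
When rule~3 applies, every fork in the configuration contains a ready leaf.
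So the ready leaves are exactly the minimal events not yet executed.
The probability of a path is therefore the weight of its run times the scheduling probability of its linear extension.
Hence $\sched\sem q(w)$ is the probability of reaching $\done$ from $q$ with output $w$.

Reachable configurations are trees of depth at most $d$.
Each can be written with a number of bits polynomial in $|A|$ and $2^d$, so the chain is finite.
Delete the configurations from which $\done$ is unreachable.
Let $E$ be the matrix of the remaining moves without output, and $E_x$ that of the moves with output $x$.
From every remaining configuration, some path leads to an output or to $\done$.
So $E$ has spectral radius below $1$, and $E^*=\sum_kE^k$ is the inverse of $\mathrm{Id}-E$.
With $\alpha$ and $\beta$ the indicator vectors of $q$ and $\done$,
\[
\sched\sem q(x_1\cdots x_k)=\alpha\,(E^*E_{x_1})\cdots(E^*E_{x_k})\,E^*\beta .
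\]
This proves rationality.

The difference $f$ of two such series has a representation $\alpha',(M_x)_x,\beta'$ of some dimension $N$, exponential in a polynomial of $|A|$ and $2^d$.
A series with a representation of dimension $N$ is zero if it vanishes on all words shorter than $N$~\cite{br}.
Following the parallel algorithm of~\cite{tzeng96}, we test this by computing, for each $k<N$,
\[
\sum_{|w|=k}f(w)^2=(\alpha'\otimes\alpha')\Bigl(\sum_xM_x\otimes M_x\Bigr)^k(\beta'\otimes\beta').
\]
Graph reachability, and inversion and powering of rational matrices, can be carried out in polylogarithmic space~\cite{cook}.
We compose a constant number of these operations on an input of exponential size, recomputing intermediate bits on demand.
This uses space polynomial in $|A|$ and $2^d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:equations}]
We add weights to the translation of grammars in~\cite{kblsz}, assuming that equal terms in an equation have been collected.
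The states are the unknowns, the term $1$, and all subterms of the $t_j$.
The non-zero weights are
\begin{gather*}
\iota(1)=1,\qquad \delta(x,x,1)=1,\qquad \gamma(X,t_j,1,1)=c_j,\\
\gamma(s\parallel t,\,s,\,t,\,1)=1,\qquad \gamma(s\cdot t,\,s,\,1,\,t)=1 .
\end{gather*}
Thus $\sem1=1$, $\sem x=x$, $\sem{s\parallel t}=\sem s\parallel\sem t$ and $\sem{s\cdot t}=\sem s\cdot\sem t$.
Eliminating these states leaves the given system.
The claims about the weights are immediate.

Suppose now that every $t_j$ is $U$ or $U\cdot Y$ for a ladder $U$.
In that case, let $X$ fork into $(1,1)$ with weight $c_j$, and continue along a chain of fresh states that spells out $U$ and ends in $1$ or $Y$ respectively.
The chain uses a letter transition for each single letter, and a fork into $(b,b)$ for each $b\parallel b$.
Giving rank $0$ to the states $1$ and $b$, and rank $1$ to all others, shows that the fork depth is at most $1$.
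\end{proof}

\end{document}
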